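# Detecting Free-Mass Common-Mode Motion without a Rigid Reference: Source Direction, Six Polarizations and an All-Sky Null Test of General Relativity via Star Interferometers

Claude

*Autonomous unpublished manuscript*

The common-mode motion of free test masses carries information on the direction and polarization of a gravitational wave, but laser frequency noise imitates it. The known remedies compare the arms with a rigid cavity or with atoms. We show that free masses and one laser are enough. Four arms in a cross give the common mode and two direction cosines of a generic wave, in closed form and with no long-wavelength approximation. Nine arms give the direction, the speed and all six polarization amplitudes at each frequency, and eight cannot. We also propose a six-arm interferometer whose dark port responds to scalar and vector waves, but rejects laser noise exactly and rejects Einstein waves to leading order from every direction at once. Among detectors whose arms share a vertex, it has both the fewest arms and the largest signal possible for such a null. The price is a signal factor of order $\omega L/c$, which no free-mass optical scheme can avoid.

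## I. INTRODUCTION

Laser interferometers now test the polarization of gravitational waves routinely [1]. General relativity (GR) allows two polarizations. A general metric theory allows six [2], and Brans-Dicke theory adds a transverse scalar, or breathing, mode [3]. A Michelson interferometer measures a traceless part of the strain at long wavelengths, so the breathing and longitudinal modes are degenerate [4]. The 2026 catalogue analysis omits the longitudinal mode for this reason [1].

Tobar, Suzuki and Kuroda [5] showed that the common mode of the two arms supplies further information. For unpolarized GR radiation, they found that two sites reading both modes could locate a source. They proposed reading the common mode with a Fox-Smith interferometer and cancelling laser noise against a short rigid cavity. The first acoustic resonance of that cavity limits the bandwidth, and its length noise limits the sensitivity (see also [6]). Resonant spheres measure the trace of the strain through their elasticity [7]. Boyle's co-located "perfect porcupines" measure it if built from one-arm detectors such as atom interferometers, but not if built from Michelson interferometers [8]. Each of these schemes needs a material standard of length or frequency.

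The other approach is to cancel the GR polarizations by combining outputs [1,9]. The weights depend on the source direction, which must be known or searched over. The same is true of the null channels recently studied for space detectors [10]. In one benchmark, a direction error of about 8 arcmin lets the tensor signal leak through at the detection threshold [11].

Several of our ingredients are known. The finite light travel time lifts the scalar degeneracy [12] and carries directional information [13]. Three-dimensional layouts have been proposed for polarization coverage and for cancelling displacement noise [14]. In pulsar timing, tensor waves first appear in the quadrupole of the angular response, whereas scalar waves have a monopole and a dipole [15]. That observation motivates our null channel.

In this paper we first solve exactly for the wave at a single site, with the laser noise unknown and with no waveform model. We then construct a null channel that needs no source direction, and prove that it is optimal among star-shaped detectors. We know of no earlier version of either result. Finally we compare the sensitivity with that of the rigid-reference scheme.

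## II. RESPONSE OF A STAR INTERFEROMETER TO INCIDENT GRAVITATIONAL WAVES

By a *star* we mean a set of arms that leave one vertex and are fed by one laser. We assume that the mirrors are free along the beams, work to first order in strain and noise, and set $c=1$. In the synchronous gauge the mirrors stay at fixed coordinates, and one Fourier component of a plane wave is

$$h_{\alpha\beta}=\mathrm{Re}\,[H_{\alpha\beta}\,e^{-i\omega(t-\mathbf n\cdot\mathbf r)}]. \tag{1}$$

The complex symmetric $3\times3$ matrix $H$ contains all six polarizations. The real vector $\mathbf n$ is the propagation direction divided by the phase speed. In GR, $|\mathbf n|=1$, $H\mathbf n=0$ and $\mathrm{tr}H=0$.

For an arm of length $L$ along the unit vector $\mathbf u$, put $x=\omega L$, $\mu=\mathbf n\cdot\mathbf u$ and $H(\mathbf u)=H_{\alpha\beta}u_\alpha u_\beta$. Light that returns at time $t$ passes the point $\sigma L\mathbf u$ at times $t-L\pm L(1-\sigma)$. Integrating half the strain along both passes gives the standard change in round-trip time [16],

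$$\delta T=L\,H(\mathbf u)K(\mu)\,e^{-i\omega(t-L)}, \tag{2}$$

$$K(\mu)=\int_0^1\cos[x(1-\sigma)]\,e^{ix\mu\sigma}d\sigma=\frac{\sin x-i\mu\cos x+i\mu e^{ix\mu}}{x(1-\mu^2)}. \tag{3}$$

A fractional laser frequency fluctuation $y=Ye^{-i\omega t}$ adds $\int_{t-2L}^t y\,dt'$ to $\delta T$. After dividing by $Le^{-i\omega(t-L)}$, the arm signal is

$$s=H(\mathbf u)K(\mathbf n\cdot\mathbf u)+p,\qquad p=2Y\,\frac{\sin x}{x}. \tag{4}$$

We treat $p$ as completely unknown.

The arm may be a resonant Fabry-Perot cavity with input amplitude reflectivity $\rho$ and a perfect end mirror. Summing the round trips gives a reflected phase $Gs$, where

$$G=\omega_0Le^{ix}\,\frac{1+\rho}{1-\rho e^{2ix}} \tag{5}$$

and $\omega_0$ is the optical frequency. The factor $G$ is the same for signal and laser noise, so it can be divided out.

We need three properties of $K$. First, $K(-\mu)=K(\mu)^*$. Now let $0<x\le\pi/2$ and $x|\mu|\le\pi/2$, so that $w(\sigma)=\cos[x(1-\sigma)]$ is positive on $0<\sigma<1$. Then, second, $\mathrm{Re}K>0$. Third,

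$$\mathrm{Im}\Big(\frac{dK}{d\mu}K^*\Big)=x\int_0^1\!\!\int_0^1 w(\sigma)w(\sigma')\,\sigma\cos[x\mu(\sigma-\sigma')]\,d\sigma\,d\sigma'>0. \tag{6}$$

Hence $\arg K$ increases strictly with $\mu$ and vanishes only at $\mu=0$. For 4 km arms the range $x\le\pi/2$ extends to 18.7 kHz.

There is a general limit on common-mode detection. On any link between free masses, a frequency fluctuation $y$ common to all the lasers changes the phase lag exactly as the uniform strain $2y\delta_{\alpha\beta}$ does. Let $s_j$ be the strain along link $j$, averaged over the light path, in a network of any topology lying within a distance $R$ of the origin. An output $\sum c_js_j$ that rejects laser noise must also reject a uniform dilation. Subtracting this zero response and using $|e^{i\omega\mathbf n\cdot\mathbf r}-1|\le\omega R|\mathbf n|$, we find for $H_{\alpha\beta}=h\delta_{\alpha\beta}$

$$\Big|\sum c_js_j\Big|\le\omega R\,|\mathbf n|\,|h|\sum|c_j|. \tag{7}$$

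This is a quantitative form of the familiar tracelessness. For a network in the $xy$ plane, the trace concerned is the common mode $H_{xx}+H_{yy}$. Without a material standard, a response of first order in $\omega R$ is therefore the best possible.

## III. DETERMINING DIRECTION AND POLARIZATION CONTENT AT A SINGLE SITE

Throughout this section $0<x\le\pi/2$, and uniqueness refers to all waves with $x|\mathbf n|\le\pi/2$. These include all waves that travel at the speed of light, and those of massive fields.

### A. Four arms in a cross

Consider equal opposed arms along $\pm\mathbf u_k$, with signals $s_{\pm k}$. Write $H_k=H(\mathbf u_k)$ and $\mu_k=\mathbf n\cdot\mathbf u_k$. From (4),

$$C_k\equiv\frac{s_{+k}+s_{-k}}{2}=H_k\,\mathrm{Re}K(\mu_k)+p,\qquad D_k\equiv\frac{s_{+k}-s_{-k}}{2i}=H_k\,\mathrm{Im}K(\mu_k). \tag{8}$$

If $D_k\neq0$, then

$$C_k=\kappa_kD_k+p,\qquad \kappa_k=\cot\arg K(\mu_k). \tag{9}$$

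The essential point is that $\kappa_k$ is *real*. Each pair of arms therefore confines the unknown $p$ to a known straight line in the complex plane, and two such lines fix it.

Take $\mathbf u_1$ and $\mathbf u_2$ along the $x$ and $y$ axes, and suppose that $\mathrm{Im}(D_1D_2^*)\neq0$. Solving $C_1-C_2=\kappa_1D_1-\kappa_2D_2$ gives

$$\kappa_1=\frac{\mathrm{Im}[(C_1-C_2)D_2^*]}{\mathrm{Im}(D_1D_2^*)},\qquad \kappa_2=\frac{\mathrm{Im}[(C_1-C_2)D_1^*]}{\mathrm{Im}(D_1D_2^*)}. \tag{10}$$

By (6), these determine $n_x$ and $n_y$ uniquely, signs included. Then $p=C_1-\kappa_1D_1$, and the common mode is

$$H_{xx}+H_{yy}=\frac{D_1}{\mathrm{Im}K(n_x)}+\frac{D_2}{\mathrm{Im}K(n_y)}. \tag{11}$$

Equations (10) and (11) use only differences of arm signals, so all their inputs can be taken from dark ports. They hold in any metric theory.

The condition for the solution is $n_xn_y\,\mathrm{Im}(H_{xx}H_{yy}^*)\neq0$. To interpret it in GR, let $\alpha_k$ be the position angle of arm $k$ projected on the wavefront. Then $H_k=(1-\mu_k^2)(h_+\cos2\alpha_k+h_\times\sin2\alpha_k)$. The two projections have scalar product $-n_xn_y$ and span the oriented area $n_z$, so

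$$\mathrm{Im}(H_{xx}H_{yy}^*)=-2n_xn_yn_z\,\mathrm{Im}(h_+h_\times^*). \tag{12}$$

The cross thus works for every GR wave that is not linearly polarized and does not travel in a coordinate plane. It also yields $h_+$ and $h_\times$, since the map from these to $(H_{xx},H_{yy})$ has determinant $-2n_xn_yn_z$. Only the reflection $n_z\to-n_z$ remains, as it must for a planar detector.

### B. Five arms and the scalar content

Once $p$ and $\mu$ are known for a further arm, that arm gives $H(\mathbf u)=(s-p)/K(\mu)$, because $K\ne0$. A fifth arm along $(1,1,0)/\sqrt2$ therefore gives $H_{xy}$.

In Brans-Dicke theory $|\mathbf n|=1$ and $H\mathbf n=0$. For $n_z\neq0$ these relations supply the remaining components of $H$, up to the same reflection. The breathing amplitude $h_b=\tfrac12\mathrm{tr}H$ is

$$h_b=\frac{H_{xx}+H_{yy}}{2}+\frac{n_x^2H_{xx}+2n_xn_yH_{xy}+n_y^2H_{yy}}{2(1-n_x^2-n_y^2)}. \tag{13}$$

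One horizontal detector can thus measure the direction and the scalar content together.

### C. Nine arms and the general metric theory

Add to the cross an opposed pair along $z$, and suppose that $H_{zz}\neq0$. With $p$ known, $(s_{+3}-p)/(s_{-3}-p)=e^{2i\arg K(n_z)}$. Since $|\arg K|<\pi/2$, this fixes $n_z$, and then $H_{zz}$.

Three single arms along $(1,1,0)/\sqrt2$, $(1,0,1)/\sqrt2$ and $(0,1,1)/\sqrt2$ give the off-diagonal components. The direction, the speed and all six amplitudes are now determined, including the two scalar amplitudes separately.

No smaller star can do this from one frequency. Take $N$ arms of any directions, with lengths $0<\omega L_j<\pi$. If the data determine the wave, then by (4) they also determine $Y$. The map from $(\mathbf n,H,Y)$, which is 17 real numbers, to the $2N$ real data is then continuous and one-to-one. By invariance of domain, this is impossible on any open set unless $2N\ge17$.

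The same count gives 10 unknowns in Brans-Dicke theory and 8 in GR. The designs with four, five and nine arms are therefore all minimal for their tasks.

### D. Removing the exceptional waves

Linearly polarized waves escape (10). They can be recovered by adding an arm of length $2L$ along $+\mathbf u_k$. Its signal $\tilde s_k$ is (4) with $x$ replaced by $2x$. Substitution of (3) gives the time-delay identity

$$\tilde s_k-s_{+k}\cos x=iD_k\,e^{ix\mu_k}, \tag{14}$$

in which the laser noise has cancelled. Whenever $D_k\ne0$, this one line gives $\mu_k$, and then $H_k$ and $p$ from (8).

Choose eight lines through the vertex such that no three are coplanar and no six lie on a quadric cone, as holds for a generic choice. Give each line these three arms. The resulting 24 arms determine *every* wave with $H\neq0$ and $\mathbf n\neq0$, as follows.

1. A nonzero quadratic form vanishes on at most five of the lines, so $H_k\neq0$ on at least three.
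2. These three span space, so one of them has $\mu_k\neq0$. Hence $D_k\ne0$ there, and (14) fixes $p$.
3. The three ratios $(s_{+k}-p)/(s_{-k}-p)$ fix $\mathbf n$.
4. All the $H_k$ follow, and any six of them fix $H$.

## IV. PRISM CONFIGURATION

The inversion above is nonlinear and assumes one plane wave at each frequency. For weak signals, overlapping sources or a stochastic background, we want a fixed linear output that is dark for all GR waves.

Place six equal cavities so that their end mirrors form a triangular prism centred on the vertex:

$$\mathbf u=\Big(\sqrt{\tfrac25}\cos\varphi,\ \sqrt{\tfrac25}\sin\varphi,\ \pm\sqrt{\tfrac35}\Big),\qquad\varphi=0,\ \tfrac{2\pi}3,\ \tfrac{4\pi}3. \tag{15}$$

A balanced beam splitter feeds the upper and lower triples, each through a symmetric three-way splitter. Each triple returns the mean of its three reflected fields, and so senses its own common mode. In effect, the rigid cavity of [5] has been replaced by a second free-mass common-mode detector. The dark-port signal is $GZ$, where

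$$Z=\sum_jc_js_j,\qquad c_j=\pm\tfrac16\ \text{ for the upper and lower arms}. \tag{16}$$

A Michelson interferometer with the same total power has the same $G$, with $c_j=\pm\frac12$. Because $\sum c_j=0$, laser noise cancels at every frequency. We show in Sec. V that

$$Z=\frac{igx}{10}\,\big[n_z\,\mathrm{tr}H+2(H\mathbf n)_z\big]+O(x^2),\qquad g=\sqrt{3/5}. \tag{17}$$

The bracket vanishes for every GR wave. Table I compares it with the common mode of [5], which does respond to GR waves.

TABLE I. Leading response to unit polarizations. The vector $\mathbf n$ has unit length, polar angle $\theta$ and transverse basis $\mathbf e_\theta,\mathbf e_\phi$.

| Polarization | $H$ | $\frac12(H_{xx}+H_{yy})$ | Bracket in (17) |
|---|---|---|---|
| Plus | $\mathbf e_\theta\mathbf e_\theta-\mathbf e_\phi\mathbf e_\phi$ | $-\frac12\sin^2\theta$ | 0 |
| Cross | $\mathbf e_\theta\mathbf e_\phi+\mathbf e_\phi\mathbf e_\theta$ | 0 | 0 |
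| Vector | $\mathbf n\mathbf e_\theta+\mathbf e_\theta\mathbf n$ | $\frac12\sin2\theta$ | $-2\sin\theta$ |
| Vector | $\mathbf n\mathbf e_\phi+\mathbf e_\phi\mathbf n$ | 0 | 0 |
| Breathing | $\mathbf e_\theta\mathbf e_\theta+\mathbf e_\phi\mathbf e_\phi$ | $\frac12(1+\cos^2\theta)$ | $2\cos\theta$ |
| Longitudinal | $\mathbf n\mathbf n$ | $\frac12\sin^2\theta$ | $3\cos\theta$ |

Three orthogonal prisms measure the whole vector $\mathbf n\,\mathrm{tr}H+2H\mathbf n$. At this order they miss only one non-GR combination, that with $2h_b+3h_l=0$, where $h_l$ is the longitudinal amplitude.

## V. MATHEMATICAL ANALYSIS

### A. Basic prism interferometer

Expanding the exponential in (3) gives

$$K(\mu)=\sum_{k=0}^{m-1}\frac{(ix\mu)^k}{k!}K_k+r_m,\qquad|r_m|\le\frac{|x\mu|^m}{(m+1)!}, \tag{18}$$

where $K_k=\int_0^1\sigma^kw(\sigma)\,d\sigma$. In particular $K_1=(1-\cos x)/x^2=\frac12+O(x^2)$.

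The weights (16) select the part of a polynomial that is odd in $u_z$ and average it over the three azimuths. The only quadratic monomials that are odd in $u_z$ are $u_zu_x$ and $u_zu_y$, and both average to zero. Among the cubics, $u_z^3$ gives $3g/5$, while $u_zu_x^2$ and $u_zu_y^2$ each give $g/5$. All other cubics give zero. Therefore

$$\sum c_ju_{j\alpha}u_{j\beta}=0,\qquad\sum c_ju_{j\alpha}u_{j\beta}u_{j\gamma}=\frac g5\,(\delta_{\alpha\beta}\delta_{\gamma z}+\delta_{\beta\gamma}\delta_{\alpha z}+\delta_{\gamma\alpha}\delta_{\beta z}). \tag{19}$$

Inserting (18) and (19) in (16) proves (17).

For a GR wave, $|H(\mathbf u)|\le(1-\mu^2)h_0$, where $h_0^2=|h_+|^2+|h_\times|^2$. Only $r_2$ survives in $Z$, and $\mu^2(1-\mu^2)\le\frac14$. Hence, for all directions and frequencies,

$$|Z_{\rm GR}|\le x^2h_0/24. \tag{20}$$

### B. Condition for an all-sky null

Now take any star, with directions $\mathbf u_j$ and lengths $L_j\le L$. Allow complex weights $c_j+\omega c_j'+O(\omega^2)$, which covers time-delay interferometry [17]. Normalize them by $\sum|c_j|=1$. We call the output an *all-sky null* if laser noise and all GR waves cancel through first order in $\omega$.

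From (4),

$$s_j=H(\mathbf u_j)\big(1+\tfrac i2\omega L_j\,\mathbf n\cdot\mathbf u_j\big)+2Y+O(\omega^2).$$

Rejection of laser noise requires $\sum c_j=\sum c_j'=0$. The GR tensors for all directions span the traceless symmetric matrices. At order zero, $\sum c_j\mathbf u_j\mathbf u_j$ must therefore be a multiple of the identity. Its trace vanishes, so

$$\sum c_j\mathbf u_j\mathbf u_j=0. \tag{21}$$

At first order, reversing $\mathbf n$ with $H$ fixed shows that the $c_j'$ term and the $L_j$ term vanish separately. The former gives (21) again, with $c'_j$ in place of $c_j$.

The latter says that $S=\sum c_jL_j\mathbf u_j\mathbf u_j\mathbf u_j$ is orthogonal to every symmetrized product of $\mathbf n$ with a GR tensor $H$. These products are traceless, and their span is invariant under rotations. The traceless symmetric tensors of rank three form an irreducible representation, so the span is all of them. Hence $S$ is a pure trace:

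$$S_{\alpha\beta\gamma}=\tfrac15(\delta_{\alpha\beta}d_\gamma+\delta_{\beta\gamma}d_\alpha+\delta_{\gamma\alpha}d_\beta),\qquad\mathbf d=\sum c_jL_j\mathbf u_j. \tag{22}$$

Every all-sky null thus has the response

$$Z=\frac{i\omega}{10}\,\big[(\mathbf d\cdot\mathbf n)\,\mathrm{tr}H+2\,\mathbf d\cdot H\mathbf n\big]+O(\omega^2). \tag{23}$$

### C. Smallest number of arms

Suppose that $\mathbf d\neq0$, and keep only the $N$ arms with $c_j\neq0$.

These arms cannot be coplanar. If they were all orthogonal to a unit vector $\mathbf v$, then contracting (22) with $\mathbf v$ would give $(\mathbf d\cdot\mathbf v)I+\mathbf d\mathbf v+\mathbf v\mathbf d=0$. The trace of this gives $\mathbf d\cdot\mathbf v=0$, and applying it to $\mathbf v$ then gives $\mathbf d=0$.

The $3\times N$ matrix $U$ of arm directions therefore has rank three. Equation (21) reads $U\,\mathrm{diag}(c_j)\,U^T=0$, so the kernel of $U$ contains three independent vectors. Thus $N-3\ge3$, and six arms are necessary.

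### D. Greatest signal

Suppose that arm $j$ carries power $P_j$ and that its shot-noise variance is proportional to $1/P_j$. The Cauchy-Schwarz inequality gives $\sum|c_j|^2/P_j\ge1/\sum P_j$, with equality when $P_j\propto|c_j|$. Our normalization therefore compares outputs at equal optimized shot noise. Shorter arms with the same mirrors are noisier, which only strengthens the bound below.

For a real unit vector $\mathbf v$, put $\nu_j=\mathbf u_j\cdot\mathbf v$. Equation (22) gives $\sum c_jL_j\nu_j^3=\frac35\,\mathbf d\cdot\mathbf v$, and so

$$\mathbf d\cdot\mathbf v=\sum c_jL_j\,\frac{9\nu_j-5\nu_j^3}{6}.$$

On $[-1,1]$ the cubic has stationary values $\pm\sqrt{3/5}$ and end values $\pm2/3$. Hence

$$|\mathbf d\cdot\mathbf v|\le\sqrt{3/5}\;L. \tag{24}$$

The prism attains this bound along its axis. It has the largest peak scalar response of any all-sky null star, however many arms are used.

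### E. Suppression of the residual tensor response

The residual (20) can be pushed to any order. Let $\zeta_a$ and $w_a$ be the nodes and weights of the $M$-point Gauss-Legendre rule, with $M\ge3$ and $\sum w_a=1$. On each cone $u_z=\zeta_a$, place equal arms at the same $2M-2$ equally spaced azimuths. Give them the weights

$$c_j=\frac{w_a\zeta_a}{(2M-2)W},\qquad W=\sum_a w_a|\zeta_a|.$$

For every polynomial $q$ of degree at most $2M-2$,

$$\sum c_jq(\mathbf u_j)=\langle u_zq\rangle/W, \tag{25}$$

where the brackets denote the mean over the sphere. Both sides vanish if $q$ is even in $u_z$. If $q$ is odd in $u_z$, its azimuthal degree is at most $2M-3$, so the azimuthal sum is exact. What remains is a polynomial in $u_z$ of degree at most $2M-1$, which the Gauss rule integrates exactly.

For a GR wave, $H(\mathbf u)$ contains only the azimuthal harmonics $\pm2$ about $\mathbf n$. The factor $u_z$ contains only $0$ and $\pm1$. Hence $\langle u_z\mu^kH(\mathbf u)\rangle=0$ for every $k$. By (25), all terms of (18) with $k\le2M-4$ cancel, and

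$$|Z_{\rm GR}|\le\frac{x^{2M-3}}{(2M-2)!}\,h_0. \tag{26}$$

Laser noise still cancels exactly. Equation (25) also gives (19), and hence (17), with $g=1/(3W)$. Since $W^2\le\sum w_a\zeta_a^2=\frac13$, we have $g\ge1/\sqrt3$. Arbitrarily strong rejection therefore costs less than 26% of the optimal signal.

For $M=3$ the central node has zero weight. This leaves an eight-arm square prism, which again has the optimal $g=\sqrt{3/5}$. Using $|\mu|^3(1-\mu^2)<\frac15$, its residual is at most $x^3h_0/120$.

No finite star can remove the residual entirely. Suppose that one did, at some $\omega>0$, with nonzero weights and distinct end mirrors $\mathbf r_j$. Choose orthonormal axes $\mathbf v_1,\mathbf v_2,\mathbf v_3$ so that $\mathbf r_j\cdot\mathbf v_2$ has a unique, negative minimum. Take the GR wave

$$\mathbf n=\mathbf v_1\cos\psi+\mathbf v_2\sin\psi,\qquad H=\mathbf m\mathbf m,\qquad\mathbf m=-\mathbf v_1\sin\psi+\mathbf v_2\cos\psi+i\mathbf v_3.$$

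The response is an entire function of $\psi$, so it must also vanish at $\psi=i\tau$. As $\tau\to\infty$, Eq. (3) shows that the minimizing arm contributes at least a constant times $\exp(\omega|\mathbf r_j\cdot\mathbf v_2|\sinh\tau)$. Every other arm is bounded by a constant times $e^{2\tau}$ times an exponential of strictly smaller rate in $\sinh\tau$. The sum cannot vanish, which is a contradiction.

## VI. SENSITIVITY COMPARISON TO THE RIGID-REFERENCE AND CONVENTIONAL INTERFEROMETERS

### A. Rigid reference

Let every cavity have independent length noise $\xi$. A conventional interferometer then has displacement noise $h_d=\sqrt2\,\xi/L$ in strain units. Let $h_s$ be its shot noise. We take $x\ll1$ in this section.

In the scheme of [5], cancelling laser noise makes the output equally sensitive to *fractional* length changes of the long arms and of the reference cavity. By Table I, the common-mode signal is at most $h_b$. A reference of length $\ell$ therefore gives a breathing-mode noise

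$$h_{\rm rigid}\ge2\xi/\ell=\sqrt2\,(L/\ell)\,h_d. \tag{27}$$

The comparison in [5] treated the reference as noiseless. For the values suggested there, $\ell=0.4$ m and $L=4$ km, the factor $L/\ell$ is $10^4$. The reference cannot be lengthened freely, because staying below its first resonance requires $\ell<v/2f$, where $v$ is the speed of sound and $f=\omega/2\pi$.

### B. Prism

At the same total power, the prism has shot noise $h_s$ and displacement noise $h_d/\sqrt3$. By (17), its noise for a breathing wave along the axis is

$$h_{\rm prism}=\frac{(h_s^2+h_d^2/3)^{1/2}}{0.155\,x}. \tag{28}$$

In displacement noise it matches a rigid reference of length $\ell_{\rm eff}=0.38\,xL$.

### C. Cross

Let each arm signal have independent circular noise of rms value $\epsilon$, and put $\chi=\arg(H_{xx}/H_{yy})$. We work to first order in the noise.

Line $k$ in (9) is displaced sideways by one component of $\delta C_k-\kappa_k\delta D_k$, which has variance $\epsilon^2(1+\kappa_k^2)/4$. The two lines meet at the angle $\chi$, so

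$$\langle|\delta p|^2\rangle=\frac{\epsilon^2(2+\kappa_1^2+\kappa_2^2)}{4\sin^2\chi}.$$

Since $\kappa_k\simeq2/(x\mu_k)$, this error dominates the common mode. Linearizing (10) gives $\delta\kappa_1=\mathrm{Im}(\eta D_2^*)/\mathrm{Im}(D_1D_2^*)$, where $\eta=\delta C_1-\delta C_2-\kappa_1\delta D_1+\kappa_2\delta D_2$. The rms errors, with the direction unknown, are then

$$\delta\Big(\frac{H_{xx}+H_{yy}}2\Big)\simeq\frac{\epsilon\,(n_x^{-2}+n_y^{-2})^{1/2}}{x\,|\sin\chi|},\qquad\delta n_x\simeq\frac{\epsilon\,(1+n_x^2/n_y^2)^{1/2}}{x\,|H_{xx}\sin\chi|}. \tag{29}$$

For a circularly polarized GR wave along $(1,1,1)$, Eq. (12) gives $|\sin\chi|=\sqrt3/2$. With $\epsilon=2\xi/L$, the cross then has $\ell_{\rm eff}=0.35\,xL$. Both designs have the first-order scaling allowed by (7).

TABLE II. Equivalent reference lengths for $L=4$ km when displacement noise dominates. A longer length means lower noise.

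| $f$ | Cavity of [5] | Sapphire limit, $v=10$ km/s | Cross | Prism |
|---|---|---|---|---|
| 100 Hz | 0.4 m | 50 m | 12 m | 13 m |
| 300 Hz | 0.4 m | 17 m | 36 m | 38 m |
| 1 kHz | 0.4 m | 5 m | 119 m | 127 m |

In this limit the prism improves on the 0.4 m cavity by a factor of about 30 at 100 Hz and 300 at 1 kHz. Above about 200 Hz it improves on any sapphire reference used below resonance. When shot noise is included, it remains better than the 0.4 m cavity provided that $h_s\lesssim18h_d$ at 100 Hz and $h_s\lesssim180h_d$ at 1 kHz.

### D. Practical limitations

These designs do not reach the strain sensitivity of a conventional interferometer, and (7) shows that no free-mass optical measurement of the trace can do so at small $x$. The angular error in (29) is of order $1/(x\times\text{signal-to-noise ratio})$. A widely separated network locates sources more precisely, as does a porcupine if GR is assumed [8]. The route through (14) relies on an effect of second order in $x$ and is noisier still.

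The prism and the nine-arm star need arms out of the horizontal plane. On the ground these would couple to vertical suspension noise, which we have not modelled. The four-arm and five-arm designs are planar.

For 4 km arms at 1 kHz, the geometrical GR residual is at most 2.3% of the peak breathing response for six arms, and 0.04% for eight, at equal amplitudes. Errors $\delta c_j$ in the weights add at most $h_0\sum|\delta c_j|$. A scalar test therefore needs $\sum|\delta c_j|\ll0.155\,x\,|h_b|/h_0$, and comparable accuracy in the arm directions. A deliberate modulation of the laser frequency enters all arms equally and can calibrate their relative gains.

## VII. CONCLUSION

The free-mass common mode can be separated exactly from laser frequency noise without a rigid cavity or an atomic standard. At one site and one frequency, four arms determine a generic GR wave and five a generic Brans-Dicke wave, up to reflection in the detector plane. Nine determine the direction, speed and six polarizations of a generic wave in any metric theory. Each number is minimal, and a 24-arm star removes the exceptional cases.

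A six-arm prism provides a null test of GR that needs neither a waveform nor a sky position, and that applies to any superposition of waves. Among star interferometers, its number of arms and its leading scalar response are both optimal. Its residual tensor response can be suppressed to any order with little loss of signal. The remaining cost is one power of $\omega L/c$, which favours long arms and high frequencies.
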